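\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\begin{document}
\title{Uniqueness of the Majumdar-Papapetrou Space-times\\ with Dust Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isolated static distribution of charged dust is shown to be a
Majumdar-Papapetrou space-time. No symmetry, conformal flatness, relation
between the potentials or restriction on the charge to mass ratio is assumed.
The dust may form any number of bodies, hollow or not, with mildly regular
surfaces. The result persists in the presence of extreme black holes with
charges of one sign. Around a single non-extreme black hole the dust must be
spherically symmetric and overcharged, and all solutions are given explicitly.
\end{abstract}

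\section*{Introduction}

In the Majumdar-Papapetrou (MP) space-times \cite{maj,pap} electric repulsion
cancels gravitational attraction. The line element and the electric potential
are
\begin{equation}
ds^2=-\lambda^{-2}dt^2+\lambda^2\delta_{ij}\,dx^i dx^j,\qquad
A_0=k(\lambda^{-1}-1),\qquad k=\pm1. \label{mp}
\end{equation}
They solve the Einstein-Maxwell equations with dust of mass density $\rho$ and
charge density $\rho_e$ when
\begin{equation}
\nabla^2\lambda+4\pi\rho\lambda^3=0,\qquad \rho_e=k\rho, \label{pot}
\end{equation}
where $\nabla^2$ is the flat Laplacian. A pole $m_i/|x-x_i|$ of $\lambda$
represents an extreme black hole \cite{hah}. G\"urses \cite{gur} derived
(\ref{pot}) from the field equations, taking the conformo-static form of the
metric as given. This leaves the question whether charged dust can be at rest
in any other way.

The earlier answers rest on additional assumptions. Das \cite{das} started
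from $\rho_e=\pm\rho$. De and Raychaudhuri \cite{der} obtained the MP form
when $\rho_e/\rho$ is constant, or when the dust is bounded by equipotential
surfaces with no holes inside. Lemos and Zanchin \cite{lez} carried their
theorem to higher dimensions, and the recent no-go theorem for two dust
species \cite{ace} uses the same hypotheses. Arguments based on the
mass-charge inequality \cite{gh} require $|\rho_e|\le\rho$ and equality of the
total mass and charge. Some global hypothesis is necessary, since Bonnor
\cite{bon} found equilibria with variable $\rho_e/\rho$, which are in general
singular. In the absence of dust, static black holes are completely classified
\cite{isr,cht}.

\section*{Static Charged Dust}

We remove the assumptions on the metric, on the charge ratio and on the
equipotentials. We first show that (\ref{mp}) and (\ref{pot}) follow from
regularity and asymptotic flatness. We then find all equilibria around one
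non-extreme black hole.

Consider a general static field
\[
ds^2=-N^2dt^2+h,\qquad A=\phi\,dt,\qquad N>0,
\]
on $\mathbb R\times M$, where $M$ is a connected three-manifold and the dust is
at rest. Gradients, norms, $\dv$ and $\Delta$ refer to $h$ unless indicated.
With $\gamma=N^2h$ and $E=\nabla\phi/N$, the Einstein-Maxwell equations and the
balance of forces are
\begin{align}
\Delta N&=N^{-1}|d\phi|^2+4\pi N\rho, \label{e1}\\
\dv E&=4\pi\rho_e, \label{e2}\\
\rho\,dN&=\rho_e\,d\phi, \label{e3}\\
\Ric(\gamma)&=2N^{-2}(dN\otimes dN-d\phi\otimes d\phi). \label{e4}
\end{align}
Let $K$ be the essential support of $\rho+|\rho_e|$, and call $V=M\setminus K$
the vacuum region. An \emph{isolated equilibrium} is a solution with the
following three properties.

\medskip\noindent
(a) \emph{Regularity.} The densities $\rho\ge0$ and $\rho_e$ are locally
bounded. The fields $h,N,\phi$ belong to $W^{2,p}_{\rm loc}$ for every finite
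$p$, and the equations hold almost everywhere. Thus the fields are $C^1$ and
the densities may jump.

\medskip\noindent
(b) \emph{Surfaces.} Every compact set meets only finitely many components of
$V$. Every boundary point of a component $V_0$ lies on the boundary of an open
coordinate ball contained in $V_0$. This holds for any locally finite family
of disjoint bodies with $C^2$ surfaces, whatever their topology. It also holds
for disjoint convex bodies, and when $K=M$.

\medskip\noindent
(c) \emph{Ends.} $M$ is the union of a compact set, one asymptotically flat
end, and finitely many (possibly no) horizon ends, the latter free of dust. In
the flat end $\phi\to0$ and, for some $\delta>0$,
\[
h_{ij}=\delta_{ij}+O(|x|^{-1}),\qquad N=1-m/|x|+O(|x|^{-1-\delta}),
\]
with the corresponding decay of two derivatives.

A \emph{non-extreme} horizon end is a collar of a compact connected boundary
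$H$. The fields extend smoothly to $H$, and $N=0$, $dN\ne0$, $d\phi=0$ there.

An \emph{extreme} horizon end is a throat $T=(0,\epsilon]\times S^2$ with $N$
as first coordinate. On it $\phi$, $N/|dN|$ and the diameters of the spheres
are bounded, and
\begin{equation}
|d\phi-k\,dN|=o(|dN|)\quad\mbox{uniformly as }N\to0. \label{thr}
\end{equation}
Here $k=\pm1$ is the sign of the charge of the hole. Smooth static degenerate
electrovacuum horizons have these properties, by the near-horizon expansions
of \cite{cht}.

\begin{theorem}
Suppose that an isolated equilibrium has no horizons, or only extreme horizons
with charges of one sign. Then it is given by (\ref{mp}) and (\ref{pot}), with
the same $k$ everywhere, on $\mathbb R^3$ with one point $x_i$ removed for each
horizon. Near $x_i$ the function $\lambda$ is $m_i/|x-x_i|$, with $m_i>0$, plus
a regular harmonic function.
\end{theorem}

\begin{theorem}
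Suppose that an isolated equilibrium has exactly one horizon, which is
non-extreme, that $K$ is compact and that $M$ is simply connected. Then it is
spherically symmetric. For some $\mu>0$ it is given on $r>\mu$ by
\begin{gather}
ds^2=-N^2dt^2+N^{-2}\bigl[dr^2+(r^2-\mu^2)d\Omega^2\bigr],\qquad
\psi=\frac12\log\frac{r-\mu}{r+\mu}, \label{s1}\\
\log N=\int_0^\psi\frac{1+z^2}{1-z^2}\,d\psi,\qquad
\phi=\int_0^\psi\frac{2Nz}{1-z^2}\,d\psi,\qquad z=e^\psi q(\psi), \label{s2}\\
(\rho,\ \rho_e)=
\frac{\mu^2N^2e^\psi q'}{2\pi(r^2-\mu^2)^2(1-z^2)^2}\,\bigl(2z,\ 1+z^2\bigr).
\label{s3}
\end{gather}
Here $q$ is Lipschitz on $(-\infty,0]$, $q^2$ is non-decreasing and less than
$1$, and the support of $q'$ is a finite union of compact intervals in
$(-\infty,0)$. Conversely, every such pair $\mu,q$ gives an equilibrium of this
kind.
\end{theorem}

Simple connectivity is the usual hypothesis of black hole uniqueness theory
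\cite{cht}, where it is supplied by topological censorship \cite{chw}.

Both proofs use the potentials
\[
u=N+\phi,\qquad v=N-\phi,
\]
which tend to $1$ at infinity and are exchanged by reversing all charges. With
$a=4\pi N(\rho+\rho_e)$ and $b=4\pi N(\rho-\rho_e)$, equations
(\ref{e1})--(\ref{e3}) become
\begin{equation}
\Delta u=E\cdot\nabla u+a,\qquad \Delta v=-E\cdot\nabla v+b,\qquad
a\,dv+b\,du=0. \label{uv}
\end{equation}
By the last equation and continuity, $du\wedge dv=0$ on $K$. Hence the open set
\[
U=\{du\wedge dv\ne0\}
\]
lies in $V$. We also use Weyl's combinations \cite{wey}
\begin{equation}
w=c_0+c_1\phi+c_2(N^2-\phi^2),\qquad (c_1,c_2)\ne(0,0), \label{w}
\end{equation}
with constant $c_i$. By (\ref{e1}) and (\ref{e2}) they satisfy
\begin{equation}
\dv(N^{-1}\nabla w)=0\quad\mbox{in }V. \label{weq}
\end{equation}

\section*{A Maximum Principle}

The sources $a$ and $b$ have no definite sign. We show that $u$ and $v$
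nevertheless obey the maximum principle, unless one of them is constant.

We use the strong maximum principle, Hopf's boundary point lemma, and the fact
that the derivative of a Sobolev function vanishes almost everywhere on its
zero set \cite{gt}. We also use unique continuation
\cite[Theorem 17.2.6]{hor}: for a Lipschitz metric on a connected open set, a
function $f\in W^{2,2}_{\rm loc}$ which locally satisfies
$|\Delta f|\le C|df|$, and is constant on a non-empty open subset, is constant.

\begin{lemma}
If $dv=0$ on a non-empty open set on which $dN\ne0$, then $v\equiv1$ on $M$.
The same holds for $u$.
\end{lemma}

\begin{proof}
We first show that the non-empty set $W=\{dN\ne0\}$ is connected. Let
$\zeta=\max(N-\epsilon,0)$ with $\epsilon>0$ small. Its support is compact
apart from the flat end. Since $\Delta N\ge0$,
\begin{equation}
\dv(\zeta\nabla N)\ge|dN|^2\quad\mbox{on }\{N>\epsilon\}, \label{flux}
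\end{equation}
and the divergence vanishes almost everywhere else. Integration over $M$ gives
$m>0$. Hence one component of $W$ contains a neighborhood of infinity.

Suppose that $W'$ is another component. The continuous field $\zeta\nabla N$
vanishes on $\partial W'$, so its restriction to $W'$, extended by zero, is a
$W^{1,p}$ field of compact support. Its divergence integrates to zero, which
contradicts (\ref{flux}) for small $\epsilon$.

The last equation in (\ref{uv}) gives
\[
2|b|\,|dN|\le|b|\,(|du|+|dv|)=(|a|+|b|)\,|dv|.
\]
Thus $|\Delta v|\le C|dv|$ locally in $W$, and unique continuation gives $dv=0$
on $W$. On $M\setminus W$ we have $\Delta N=0$ almost everywhere, so that
$d\phi=0$ almost everywhere there by (\ref{e1}). Hence $dv=0$ on $M$.
\end{proof}

The next lemma concerns the harmonic function which appears in
\cite{der,bon} when $N$ is a function of $\phi$. We need it at critical points
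as well, where no such functional relation is available.

\begin{lemma}
Let $du\wedge dv=0$ on an open set $O$. Define continuous one-forms on $O$ by
\[
\alpha=\frac1N\sqrt{\frac{|dv|}{|du|}}\,du,\qquad
\bar\alpha=\frac1N\sqrt{\frac{|du|}{|dv|}}\,dv
\]
where $|du||dv|\ne0$, and by zero elsewhere. Each is locally the differential
of a $\gamma$-harmonic function of class $W^{3,p}_{\rm loc}$.
\end{lemma}

\begin{proof}
It suffices to treat $\alpha$. Since $du$ and $dv$ are parallel, (\ref{uv})
gives
\begin{equation}
\Delta u\,dv+\Delta v\,du=(E\cdot\nabla u)\,dv-(E\cdot\nabla v)\,du=0.
\label{par}
\end{equation}
Where $|du||dv|\ne0$, write $dv=\pm\tau\,du$ with $\tau=|dv|/|du|$. Taking the
exterior derivative and the divergence, and using (\ref{par}), we find
\begin{equation}
d\tau\wedge du=0,\qquad |\Delta v|=\tau|\Delta u|,\qquad
\nabla\tau\cdot\nabla u=-2\tau\,\Delta u. \label{tau}
\end{equation}

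Choose smooth $\eta_\epsilon:(0,\infty)\to[0,1]$ of compact support, equal to
$1$ on $[\epsilon,1/\epsilon]$, with $|\tau\eta_\epsilon'(\tau)|\le C$
uniformly in $\epsilon$. Put $X_\epsilon=\eta_\epsilon(\tau)\sqrt\tau\,\nabla u$,
extended by zero. As a function of the pair $(\nabla u,\nabla v)$ this is
homogeneous of degree one and smooth away from the origin, hence Lipschitz.
Therefore $X_\epsilon\in W^{1,p}_{\rm loc}(O)$, and its derivative vanishes
almost everywhere on $\{|du||dv|=0\}$. Elsewhere (\ref{tau}) gives
\[
\dv X_\epsilon=-2\tau^{3/2}\eta_\epsilon'(\tau)\,\Delta u .
\]
This vanishes unless $\tau<\epsilon$ or $\tau>1/\epsilon$. In the second case
we substitute $|\Delta u|=|\Delta v|/\tau$. In both cases
\[
|\dv X_\epsilon|\le2C\sqrt\epsilon\,(|\Delta u|+|\Delta v|).
\]
The one-form dual to $X_\epsilon/N$ is closed, because
$d\tau\wedge du=dN\wedge du=0$, and it tends to $\alpha$ locally uniformly as
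$\epsilon\to0$. Hence $d\alpha=0$ and $\dv(N\alpha)=0$ as distributions.

Locally, then, $\alpha=d\psi$ with
$N^3\Delta_\gamma\psi=\dv(N\nabla\psi)=0$. Since
$\gamma\in W^{2,p}_{\rm loc}$, elliptic regularity gives
$\psi\in W^{3,p}_{\rm loc}$.
\end{proof}

The following lemma replaces the assumption that the dust is bounded by
equipotentials. It is the step which requires (b).

\begin{lemma}
Let $w$ be $\pm u$, $\pm v$ or a function (\ref{w}). Let $D$ be open with
compact closure in $M$, and suppose that $\max_{\bar D}w>\max_{\partial D}w$.
For all $t<\max_{\bar D}w$ sufficiently close to the maximum, the set
$D_t=\{x\in D:w(x)>t\}$ is disjoint from $U$, and $dw\not\equiv0$ on $D_t$.
\end{lemma}

\begin{proof}
Suppose that the maximum is attained at a point $p\in\bar U$. By (b) there is a
component $V_0$ of $V$ which meets $U$ and has $p$ in its closure. By
(\ref{uv}) or (\ref{weq}), $w$ satisfies in $V_0$ a homogeneous linear elliptic
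equation without zeroth order term, whose coefficients are bounded near $p$.

If $p\in V_0$, the strong maximum principle makes $w$ constant near $p$. If
$p\in\partial V_0$, take a ball in $V_0\cap D$ with $p$ on its boundary. Since
$w$ is $C^1$ on $M$, we have $dw(p)=0$, and Hopf's lemma makes $w$ constant on
the ball. In either case $w$ is constant on $V_0$ by unique continuation. But
$dw=0$ is a non-trivial linear relation between $dN$ and $d\phi$, so $V_0$ does
not meet $U$. This is a contradiction.

Thus no maximum point lies in $\bar U$, and the first assertion follows by
compactness. If $dw\equiv0$ on $D_t$ with $t>\max_{\partial D}w$, then $w-t$ on
$D_t$, extended by zero, would be a non-zero constant of compact support on
$M$, which is impossible.
\end{proof}

\begin{lemma}
Suppose that $u\not\equiv1$ and $v\not\equiv1$. Then, for every open $D$ with
compact closure in $M$, the functions $u$ and $v$ attain their maxima and
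minima over $\bar D$ on $\partial D$.
\end{lemma}

\begin{proof}
Suppose that $w=\pm v$ has $\max_{\bar D}w>\max_{\partial D}w$. By Lemma 3,
Lemma 2 applies on some $D_t$ with $t>\max_{\partial D}w$. Take
$t<t'<\max_{\bar D}w$, and test $\dv(N\bar\alpha)=0$ against $\max(w-t',0)$,
which has compact support in $D_t$. We obtain
\[
\int_{D_{t'}}|du|^{1/2}|dv|^{3/2}=0 .
\]
Hence $du=0$ on the non-empty open set $D_{t'}\cap\{dv\ne0\}$, where
$dN=dv/2\ne0$. Lemma 1 gives $u\equiv1$, a contradiction. The case $w=\pm u$ is
symmetric.
\end{proof}

\section*{Extreme Solutions}

We now prove Theorem 1. Suppose that $u\not\equiv1$ and $v\not\equiv1$. If
there are no horizons, Lemma 4 and $v\to1$ at infinity give $v\equiv1$, a
contradiction.

If there are horizons, we may take $k=1$ in (\ref{thr}) for all of them. In a
throat $T$ we have $Lv=0$, where $L=\Delta+E\cdot\nabla$. By (\ref{e1}) and
(\ref{thr}), after decreasing $\epsilon$,
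\[
L\log N=N^{-2}\bigl(|d\phi|^2+\nabla\phi\cdot\nabla N-|dN|^2\bigr)\ge0
\quad\mbox{on }T .
\]
Choose the sign in $w=\pm(v-1)$ so that $\sup_M w>0$. For $\beta>0$ the function
$w+\beta\log(N/\epsilon)$ is a subsolution on $T$ which tends to $-\infty$ as
$N\to0$. It is therefore at most $\max_{\partial T}w$. Letting $\beta\to0$
gives $w\le\max_{\partial T}w$ on $T$. By Lemma 1, $w$ is not constant on $T$,
so the inequality is strict in the interior.

Now remove from $M$ the part $N\le\epsilon/2$ of each throat and a sufficiently
distant part of the flat end. On the remaining domain $D$ we have
$\max_{\bar D}w>\max_{\partial D}w$, contrary to Lemma 4.

Thus $u\equiv1$ or $v\equiv1$, that is, $\phi=k(N-1)$ with one sign $k$.
Equation (\ref{uv}) gives $\rho_e=k\rho$, and (\ref{e4}) gives
$\Ric(\gamma)=0$. Hence $\gamma$ is smooth in harmonic coordinates \cite{dtk}
and, the dimension being three, flat. For $\lambda=1/N$, equation (\ref{e1})
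becomes
\[
\Delta_\gamma\lambda=-N^{-3}\dv(N^{-1}\nabla N)=-4\pi\rho\lambda^3 .
\]

It remains to identify $(M,\gamma)$. In a throat, the sphere $N=s$ has
$\gamma$-diameter $O(s)$, and the gradient lines of $N$ from it to the horizon
have $\gamma$-length $\int_0^sN\,dN/|dN|=O(s)$. The metric completion therefore
adds one point $o$ to each throat.

The throat is flat and simply connected, so it admits a local isometry $F$ into
$\mathbb R^3$. This extends continuously to $o$, and we take $F(o)=0$. A
shortest path from a nearby point $x$ to $o$ is mapped to a straight segment,
whence $|F(x)|={\rm dist}(x,o)$. It follows that $F$ maps a small punctured
metric ball about $o$ properly into the punctured Euclidean ball of the same
radius, and so is a covering. The latter ball is simply connected and the
throat is a single end, so the covering has one sheet.

The completion is thus a complete flat manifold. It has Euclidean volume
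growth, so it is $\mathbb R^3$. Near each added point $x_i$ the function
$\lambda$ is positive, harmonic and unbounded. By B\^ocher's theorem it differs
from $m_i/|x-x_i|$, for some $m_i>0$, by a regular harmonic function. This
proves Theorem 1.

\section*{Non-extreme Solutions}

We now prove Theorem 2. We show that $U$ is empty, then reduce the problem to
the vacuum equations, and finally integrate.

\medskip\noindent
\emph{Common level surfaces.} On $H$ we have $du=dv=dN\ne0$, so Lemma 4
applies. Compactify $M$ by one point for $H$ and one for infinity. The map
$P=(u,v)$ extends continuously to both. By Lemma 4, on any open subset of $M$
each of $u,v$ lies between its extreme values on the boundary of that subset in
the compactification. Order pairs componentwise. Since $u$ and $v$ increase
away from $H$, we have $P(H)\le P\le P(\infty)$ on $M$.

Call a closed connected embedded $C^1$ surface $\Sigma\subset M$ a \emph{leaf}
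if $P$ is constant and $du\ne0$ on it. A leaf does not meet $U$. It divides $M$
into two components, because $M$ is simply connected. Neither has compact
closure, since $u$ would then be constant on it. Thus the inner side of
$\Sigma$ contains the horizon end, the outer side contains infinity, and
\begin{equation}
P\le P(\Sigma)\ \mbox{ inside }\Sigma,\qquad
P\ge P(\Sigma)\ \mbox{ outside }\Sigma. \label{ord}
\end{equation}
In particular the values of $P$ on leaves are totally ordered.

We claim that any domain $D$ as in Lemma 3 contains a leaf. Take $t$ as in that
lemma, with $\max_{\partial D}w<t<t_1<t_2<\max_{\bar D}w$. Let $f$ be smooth,
zero below $t_1$ and one above $t_2$. Since $dw\wedge\alpha=0$, the form
$f(w)\alpha$ on $D_t$, extended by zero, is closed on $M$. It therefore equals
$d\psi_0$ for some function $\psi_0$. On $D_{t_2}$ we have $d\psi_0=\alpha$ and
$\psi_0\in W^{3,p}_{\rm loc}$.

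The form $\alpha$ does not vanish identically on $D_{t_2}$. Otherwise, near a
point where $dw\ne0$, one of $du,dv$ would vanish identically and the other
would be non-zero, which Lemma 1 excludes. Now the critical values of a
$W^{3,p}_{\rm loc}$ function of three variables, $p>3$, have measure zero
\cite{dep}. Hence $\psi_0$ has a non-empty regular level set in $D_{t_2}$.

On a component $\Sigma$ of this level set, $du$ and $dv$ are non-zero multiples
of $d\psi_0$. So $u$, $v$ and $w$ are constant on $\Sigma$. Then $\Sigma$ is a
closed subset of the compact set $\bar D\cap\{w=w(\Sigma)\}\subset D_{t_2}$.
It is therefore a leaf, as claimed.

Suppose now that $U$ contains a ball $B$. Each leaf has all of $B$ on one side.
Call it \emph{lower} if $B$ is outside it, and \emph{upper} otherwise. Count
$H$ as a lower leaf with outer side $M$, and infinity as an upper leaf with
inner side $M$. Let $P_-$ be the supremum of $P$ over lower leaves, and $P_+$
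the infimum over upper leaves.

A function (\ref{w}) is a polynomial $c_0+c_1(u-v)/2+c_2uv$ in $P$, and we can
choose one which vanishes at $P_-$ and $P_+$. It does not vanish identically on
the open set $P(B)$. Rescale it so that $w=2$ at some point of $B$.

By the total ordering there are a lower leaf $\Sigma_-$ and an upper leaf
$\Sigma_+$ with values as close to $P_-$ and $P_+$ as we wish. Choose them so
that $|w|<1$ on the two rectangles
\begin{equation}
P(\Sigma_-)\le P\le P_-,\qquad P_+\le P\le P(\Sigma_+). \label{rect}
\end{equation}
Let $D$ be the set of points outside $\Sigma_-$ and inside $\Sigma_+$ at which
$w>1$. It is non-empty, has compact closure in $M$, and $w=1$ on $\partial D$.
By the claim it contains a leaf. Whether this leaf is lower or upper,
(\ref{ord}) places its value in one of the rectangles (\ref{rect}), contrary to
$w>1$. Hence $U$ is empty.

\medskip\noindent
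\emph{Reduction to vacuum.} Lemma 2 now applies on all of $M$, so
$\alpha=d\psi$ and $\bar\alpha=d\bar\psi$ with $\psi,\bar\psi$ harmonic for
$\gamma$. Near $H$ the forms $du$ and $dv$ point in the same direction, so
$\alpha=\bar\alpha$ there. By unique continuation $\alpha=\bar\alpha$
everywhere. Consequently $\nabla u\cdot\nabla v\ge0$ on $M$, and (\ref{e4})
gives
\begin{equation}
\Ric(\gamma)=2N^{-2}du\otimes dv=2\,d\psi\otimes d\psi,\qquad
\Delta_\gamma\psi=0. \label{vac}
\end{equation}
These are the static vacuum equations for the lapse $\hat N=e^\psi$ and the
metric $\hat h=e^{-2\psi}\gamma=(N/\hat N)^2h$. The solution is smooth in
harmonic coordinates for $\gamma$. We must check its behavior at the two ends.

Near either end there is no dust, $dN\ne0$, and the level surfaces of $N$ are
compact and connected. Hence $\phi=\phi(N)$ there, with $|d\phi/dN|\le1$ and
\begin{equation}
d\psi=\sqrt{1-(d\phi/dN)^2}\ \frac{dN}{N}. \label{dpsi}
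\end{equation}
By (\ref{weq}) the flux of $N^{-1}\nabla w$ is the same through all these
surfaces. Choose $(c_1,c_2)\ne(0,0)$ to make it zero. As $w$ is a function of
$N$, it is then constant near that end.

Near $H$, with $y=\phi-\phi(H)$, this relation takes the form
$cy+c_2(N^2-y^2)=0$, where $(c,c_2)\ne(0,0)$. Here $c\ne0$, since $|y|=N$ is
incompatible with $d\phi=0$ on $H$. So $\phi$, and by (\ref{dpsi}) also
$\psi-\log N$, is a smooth function of $N^2$. Thus $\hat h$ and $\hat N$ extend
smoothly to $H$, with $\hat N=0$ and $d\hat N\ne0$ there.

Near infinity the relation is $c_1\phi+c_2(N^2-1-\phi^2)=0$, and
$|d\phi/dN|\le1$ gives $2|c_2|\le|c_1|$. Equality would give $N\pm\phi=1$ near
infinity, which Lemma 1 excludes. So $\phi$ and $\psi$ are smooth functions of
$N$ through $N=1$. Normalizing $\psi\to0$ at infinity, we see that
$(\hat h,\hat N)$ is asymptotically flat.

The static vacuum uniqueness theorem \cite{bma} states that a static vacuum
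solution consisting of an asymptotically flat end and a compact set, with
positive lapse in the interior and a non-empty boundary on which $\hat N=0$ and
$d\hat N\ne0$, is the exterior Schwarzschild solution of some mass $\mu>0$.
This gives $\gamma$ and $\psi$ as in (\ref{s1}).

\medskip\noindent
\emph{Integration.} Since $d\psi$ vanishes nowhere, $du$ and $dv$ are positive
multiples of it. So $N$ and $\phi$ depend only on $\psi$, which proves
spherical symmetry. Let a prime denote $d/d\psi$. By (\ref{vac}),
$N'^2-\phi'^2=N^2$, and we may write
\[
N'=N\cosh\chi,\qquad \phi'=N\sinh\chi .
\]
For any function $G(\psi)$ we have
$\dv(G\nabla\psi)=N^3(G/N)'|d\psi|_\gamma^2$. Equations (\ref{e1}) and
(\ref{e2}) therefore read
\begin{equation}
4\pi(\rho,\ \rho_e)=N^2|d\psi|_\gamma^2\,(\chi'-\sinh\chi)\,
(\sinh\chi,\ \cosh\chi), \label{den}
\end{equation}
where $|d\psi|_\gamma=\mu/(r^2-\mu^2)$. Equation (\ref{e3}) then holds
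identically.

Put $\tanh(\chi/2)=z=e^\psi q$, so that
$\chi'-\sinh\chi=2e^\psi q'/(1-z^2)$. This gives (\ref{s2}) and (\ref{s3}). The
support of $q'$ corresponds to $K$, so by (b) it is a finite union of compact
intervals. Boundedness of $\rho_e$ makes $q$ Lipschitz. The condition
$\rho\ge0$ means $(q^2)'\ge0$, and $|q(0)|=|z(0)|<1$.

Conversely, for such $\mu$ and $q$ the same computation verifies
(\ref{e1})--(\ref{e4}), and (a) and (b) are clear. Near either end $q$ is
constant and $N$ is a constant multiple of $e^\psi/(1-q^2e^{2\psi})$. This is a
non-extreme Reissner-Nordstr\"om field, so (c) holds. This proves Theorem 2.

\medskip
Like the solutions of \cite{bon}, these fields are built from a harmonic
function and one free function, and static thin shells of a similar kind are
studied in \cite{gao}. The new content of Theorem 2 is that there are no other
equilibria. By (\ref{s3}), wherever $\rho>0$,
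\[
\frac{|\rho_e|}{\rho}=\frac{1+z^2}{2|z|}>1 .
\]
The total mass and charge are $m=\mu\cosh\chi(0)$ and $Q=\mu\sinh\chi(0)$. The
conserved flux of $N\nabla\psi$ equals $4\pi\mu$ at infinity and
$\kappa{\cal A}$ at the horizon, where $\kappa=|dN|$ is the surface gravity and
$\cal A$ the area. Hence the Reissner-Nordstr\"om relation
\[
m^2-Q^2=(\kappa{\cal A}/4\pi)^2
\]
holds however much dust is present.

\section*{Concluding Remarks}

For an isolated equilibrium without horizons, the conformo-static metric
assumed in \cite{gur} is a consequence of the field equations. The potential
equation (\ref{pot}) therefore describes all such equilibria. Undercharged and
overcharged dust cannot be arranged so as to balance each other, and neither
can bodies of opposite charge. Extreme black holes of one sign do not change
this. A single non-extreme black hole does, so the restriction on horizons in
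Theorem 1 cannot simply be dropped. Such a hole supports only concentric shells
of overcharged dust, and no rings, lumps or dust with $|\rho_e|\le\rho$.

Some cases are not settled here. We have not treated surface layers, dust which
reaches a horizon, or several horizons which are not all extreme with charges
of one sign. We also do not know whether condition (b) can be removed. Lemma 1
does not use it, so dust with an arbitrary support has $\phi=k(N-1)$ and
$\rho_e=k\rho$ everywhere as soon as $\rho_e=k\rho\ne0$ on one open set.

\end{document}
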